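\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem*{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\newcommand{\Zn}{\mathbf{Z}_{\le 0}}
\newcommand{\F}[2]{{}_{3}F_{2}\!\left[\begin{matrix}#1\\#2\end{matrix};1\right]}


\begin{document}

\title{How quickly can one escape Thomae's relations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and Rivoal explained Sato's counter-examples to a conjecture
of Rhin and Viola by means of two three-parameter identities between
$_3F_2$-series with argument $1$. They obtained the first from a
transformation into a very-well-poised $_7F_6$-series, and the second from
a chain of contiguous relations. We show that both identities are instances
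of one telescoping sum. Each proof takes a few lines, and no transformation
formula, summation theorem or analytic continuation is involved. The same
sum gives the other two families of Krattenthaler and Rivoal.
\end{abstract}

\maketitle

\section{Prelude: two identities and their earlier proofs}
\label{sec:intro}

This note is concerned with two-term relations between series of the form
$$
\F{a_1,a_2,a_3}{b_1,b_2}
=\sum_{k=0}^\infty\frac{(a_1)_k\,(a_2)_k\,(a_3)_k}{k!\,(b_1)_k\,(b_2)_k},
\qquad b_1,b_2\notin\Zn,
$$
where $(x)_0=1$ and $(x)_k=x(x+1)\cdots(x+k-1)$. Unless it terminates, such
a series converges exactly when its \emph{excess} $b_1+b_2-a_1-a_2-a_3$ has
positive real part.

A conjecture of Rhin and Viola~\cite{rv} predicted that, for integral
parameters and irrational values, Thomae's 120 relations account for all
cases in which two of these series have a rational quotient. Sato found six
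counter-examples (see \cite[Theorem~5]{kr}). Krattenthaler and Rivoal traced
five of them to the following identity \cite[Theorem~1]{kr}, which we prove
in Section~\ref{sec:one}.

\begin{theo}[\sc Krattenthaler--Rivoal]\label{theo:1}
Suppose that $\al,\be,\ga\in\mathbf C$ satisfy $2\al+\be+1\notin\Zn$,
$2\be+\al+1\notin\Zn$ and $\Re(2\al+2\be-\ga)>0$. Then
\begin{equation}\label{eq:one}
\F{\al+1,\ \be+1,\ \ga}{2\al+\be+1,\ 2\be+\al+1}
=\frac{2(\al+\be)}{2(\al+\be)-\ga}\,
\F{\al,\ \be,\ \ga}{2\al+\be+1,\ 2\be+\al+1}.
\end{equation}
\end{theo}

The sixth counter-example is the case $(\al,\be,\ga)=(4,3,4)$ of their
second identity \cite[Theorem~2]{kr}, which we prove in
Section~\ref{sec:two}. (We have corrected a sign in the convergence
condition; see the remarks in that section.)

\begin{theo}[\sc Krattenthaler--Rivoal]\label{theo:2}
Given $\al,\be,\ga\in\mathbf C$ with $\be\ne1$, put
$\eta=\ga+\frac{\al(\al-\ga+1)}{\be-1}$. Suppose that $\al+1,\eta\notin\Zn$
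and $\Re(2-\be-\ga+\eta)>0$. Then
\begin{multline}\label{eq:two}
\F{\al,\ \be,\ \ga}{\al+1,\ \eta+1}\\
=\frac{(\al-\be+2)(\al+\al^2-\ga-\al\ga+\be\ga)}
{(\al+1)(2\al+\al^2-\al\be-\ga-\al\ga+\be\ga)}\,
\F{\al+1,\ \be-1,\ \ga}{\al+2,\ \eta}
\end{multline}
whenever the fraction is defined.
\end{theo}

Let us recall the routes by which these identities have been reached.

\medskip
(1) In \cite{kr}, Theorem~\ref{theo:1} is deduced from a transformation of
Verma and Jain between a $_3F_2$-series and a very-well-poised
$_7F_6$-series, applied once in each direction. Theorem~\ref{theo:2} is
obtained there by four applications of contiguous relations, each followed
by Gau{\ss}' summation formula.

\medskip
(2) The work closest to ours is that of Chu and Wang~\cite{cw}, extended to
basic series by Wei and Gong~\cite{wg}. They prove four three-term relations
by Abel's summation by parts, and then combine these in pairs. For
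Theorem~\ref{theo:2}, they take two instances of their first relation and
arrange for the two auxiliary series to cancel
\cite[Theorems~1 and~5, Proposition~6]{cw}. That relation requires the real
part of the excess to be greater than $1$. (We rely on the account of
\cite{cw} in \cite[Sections~2 and~3]{wg}. We have not determined whether
Theorem~\ref{theo:1} is among the further relations that these papers obtain
by the same method.)

\medskip
Our observation is that there is no need for an auxiliary series: in both
theorems, the difference of the two sides telescopes as it stands, and the
telescoping sum is the same one. Nothing has to be eliminated, and the whole
domain of convergence is covered at once. The sum, which we derive in
Section~\ref{sec:tele}, is classical. What we contribute is the way of
reading the two identities off from it. In Section~\ref{sec:more} we treat
the two remaining families of \cite{kr} in the same manner, and in
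Section~\ref{sec:post} we explain the peculiar lower parameters
in~\eqref{eq:one}. These last two sections are not needed for
Theorems~\ref{theo:1} and~\ref{theo:2}.

\section{A telescoping sum}\label{sec:tele}

Let $a,b,c,d,e$ be complex numbers with $d+1,e+1\notin\Zn$. Throughout, we
write $s=d+e-a-b-c$,
$$
p(k)=(k+a)(k+b)(k+c)-k(k+d)(k+e),
$$
and, for $k\ge1$,
$$
w_k=\frac{(a+1)_{k-1}\,(b+1)_{k-1}\,(c)_k}{k!\,(d+1)_k\,(e+1)_k}.
$$

\begin{lemma}
If $\Re(s)>0$, then
\begin{equation}\label{eq:tele}
c+\sum_{k=1}^\infty p(k)\,w_k=0.
\end{equation}
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{eq:r}
r_n=c\prod_{j=1}^n\frac{(j+a)(j+b)(j+c)}{j(j+d)(j+e)}.
\end{equation}
For $k\ge1$ we have $r_k=(k+a)(k+b)(k+c)\,w_k$ and
$r_{k-1}=k(k+d)(k+e)\,w_k$. Since $r_0=c$, it follows that
$c+\sum_{k=1}^np(k)\,w_k=r_n$. The $j$-th factor in \eqref{eq:r} is
$1-s/j+O(j^{-2})$, so its modulus is at most $1-\Re(s)/(2j)$ for large $j$.
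As the harmonic series diverges, $r_n\to0$.
\end{proof}

\begin{remark}
This is a case of Euler's telescoping lemma (see \cite{bh}). After
multiplication by $ab$, it is the hypergeometric differential equation read
term by term at $z=1$, a familiar source of three-term relations (see
\cite{ba} and \cite[Section~2]{ei}). The general principle of proving
contiguous relations by telescoping is developed by Paule~\cite{pa}, building
on the algorithms of Gosper and Zeilberger. It also guided Krattenthaler and
Rivoal towards Theorem~\ref{theo:2}, as they report in the last section
of~\cite{kr}.
\end{remark}

In each of the proofs below, $L$ and $R$ denote the $_3F_2$-series on the
left and on the right of the identity in question, without their prefactors.

\section{Proof of Theorem~\ref{theo:1}}\label{sec:one}

We take $(a,b,c,d,e)=(\al,\be,\ga,2\al+\be,\al+2\be)$, so that $s=2a+2b-c$
has positive real part. The two series, of excess $s$ and $s+2$, are
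$$
L=1+\sum_{k=1}^\infty(k+a)(k+b)\,w_k,
\qquad
R=1+\sum_{k=1}^\infty ab\,w_k.
$$
We have
\begin{equation}\label{eq:cubic}
k(k+2a+b)(k+a+2b)=(k+a)(k+b)(k+2a+2b)-2(a+b)\,ab,
\end{equation}
both sides being equal to $k^3+3(a+b)k^2+(2a^2+5ab+2b^2)k$. Hence
$$
p(k)=2(a+b)\,ab-s\,(k+a)(k+b),
\qquad\text{while}\qquad
c=2(a+b)-s.
$$
Thus \eqref{eq:tele} reads $2(a+b)R-sL=0$, which is \eqref{eq:one}.\qed

\section{Proof of Theorem~\ref{theo:2}}\label{sec:two}

We take $(a,b,c,d,e)=(\al,\be-1,\ga,\al+1,\eta)$. Both series have excess
$s=2-\be-\ga+\eta$, whose real part is positive, and
$$
dL=d+\sum_{k=1}^\infty a(k+b)(k+d)\,w_k,
\qquad
eR=e+\sum_{k=1}^\infty b(k+a)(k+e)\,w_k.
$$
The definition of $\eta$ says that $b(e-c)=a(d-c)$, that is,
$$
(b-a)\,c=be-ad=(e-a)\,d-(d-b)\,e.
$$
Therefore $(b-a)(k+c)=b(k+e)-a(k+d)$. Since also $(b-a)k=b(k+a)-a(k+b)$, we
get
\begin{align*}
(b-a)\,p(k)&=(k+a)(k+b)\big[b(k+e)-a(k+d)\big]\\
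&\qquad-\big[b(k+a)-a(k+b)\big](k+d)(k+e)\\
&=(e-a)\,a(k+b)(k+d)-(d-b)\,b(k+a)(k+e).
\end{align*}
Thus \eqref{eq:tele}, multiplied by $b-a$, reads
\begin{equation}\label{eq:sym}
(e-a)\,dL-(d-b)\,eR=0.
\end{equation}
This is \eqref{eq:two}, because the fraction there has numerator $(d-b)\,be$
and denominator $d\,b(e-a)$.\qed

\begin{remarks}
(1) The preprint version of \cite{kr} prints the convergence condition as
$\Re\big(2-\be-\frac{\al(\al-\ga+1)}{\be-1}\big)>0$. The sign in front of
the fraction should be a plus, as the value of the excess shows; the printed
condition would exclude Sato's example. Nothing is lost by the correction.
Indeed, if $\Re(s)\le0$, then $R$ converges only if one of $a+1,b,c$ lies in
$\Zn$. As $b\ne0$, we then have $r_n=0$ for large $n$, and \eqref{eq:tele}
remains true. So the proof gives \eqref{eq:two} whenever both of its sides
are defined and convergent.

(2) We did not use $d=a+1$ in deriving \eqref{eq:sym}. With $d$ left free,
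\eqref{eq:sym} is the four-parameter relation of Chu and Wang
\cite[Theorem~5]{cw}.
\end{remarks}

\section{The two remaining families}\label{sec:more}

The next two statements are Theorems~9 and~10 of \cite{kr}, in abbreviated
notation. Proofs by summation by parts are in
\cite[Propositions~11 and~8]{cw}. In both statements we assume that
$\al+1,\eta\notin\Zn$, and that the common excess $\eta-\be-\ga+1$ of the
two series has positive real part. In both proofs this excess is equal
to~$s$.

\begin{theo}[\sc Krattenthaler--Rivoal]\label{theo:3}
If $\de\ne0$, $\al=\be+\ga-\de$ and $\eta=\be\ga/\de$, then
$$
(\eta+1)\,\F{\al,\ \be,\ \ga}{\al+1,\ \eta}
=(\eta+1-\al)\,\F{\al,\ \be+1,\ \ga+1}{\al+1,\ \eta+2}.
$$
\end{theo}

\begin{proof}
With $(a,b,c,d,e)=(\be,\ga,\al,\eta+1,\al)$, we have
$$
dL=d+\sum_{k=1}^\infty\de(k+\eta)(k+d)\,w_k,
\qquad
R=1+\sum_{k=1}^\infty(k+a)(k+b)\,w_k.
$$
From $k(k+e)=(k+a)(k+b)-\de(k+\eta)$ we obtain
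$$
p(k)=\de(k+\eta)(k+d)-(d-c)(k+a)(k+b).
$$
Since $c=d-(d-c)$, equation \eqref{eq:tele} reads $dL-(d-c)R=0$.
\end{proof}

\begin{theo}[\sc Krattenthaler--Rivoal]\label{theo:4}
If $\eta=2\al-\be-\ga+3+\frac{\be\ga}{\al+1}$, then
$$
(\al+2)(\eta-\al-1)\,\F{\al,\ \be,\ \ga}{\al+1,\ \eta}
=(\al-\be+2)(\al-\ga+2)\,\F{\al+2,\ \be,\ \ga}{\al+3,\ \eta}.
$$
\end{theo}

\begin{proof}
With $(a,b,c,d,e)=(\al,\be,\ga,\al+2,\eta-1)$, we have
$$
L=1+\sum_{k=1}^\infty\frac{ab(k+a+1)(k+d)}{(a+1)d}\,w_k,
\qquad
R=1+\sum_{k=1}^\infty\frac{b(k+a+1)(k+a)}{a+1}\,w_k.
$$
The definition of $\eta$ says that $e-a=d-b-c+\frac{bc}{a+1}$. This gives
$p(-a-1)=0$ and
$$
bc=(a+1)\big[(e-a)d-(d-b)(d-c)\big].
$$
Moreover,
$$
p(k)=(k+a+1)\big[(e-a)\,a(k+d)-(d-b)(d-c)(k+a)\big],
$$
because both sides have degree at most $2$ and take the values $2a(e-a)$,
$0$ and $-2(d-b)(d-c)$ at $k=-a$, $-a-1$ and $-a-2$, respectively. Thus
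\eqref{eq:tele}, multiplied by $b/(a+1)$, reads
$(e-a)\,dL-(d-b)(d-c)R=0$.
\end{proof}

\section{Postlude: where do the parameters come from?}\label{sec:post}

The cubic terms in $p(k)$ cancel, so $p$ lies in the three-dimensional space
of polynomials of degree at most $2$. In each of our proofs, the two series
correspond to two polynomials in this space, and \eqref{eq:tele} becomes a
two-term relation because $p$ lies in the plane that they span. This imposes
one condition on the five parameters.

For Theorem~\ref{theo:1}, the plane is spanned by $1$ and $(k+a)(k+b)$. If
we put $m=d+e-a-b$, then $p$ lies in it exactly when
$$
k(k+d)(k+e)=(k+a)(k+b)(k+m)-abm.
$$
Only the coefficients of $k$ on the two sides can differ, and they agree if
and only if
\begin{equation}\label{eq:cond}
(d-a-b)(e-a-b)=ab.
\end{equation}
Under this condition and the hypotheses of the Lemma, the argument of
Section~\ref{sec:one}, with $m$ in place of $2(a+b)$, gives
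$$
\F{a+1,\ b+1,\ c}{d+1,\ e+1}=\frac{m}{m-c}\,\F{a,\ b,\ c}{d+1,\ e+1}.
$$
We make no claim of priority for this extension. We record it because it
accounts for the lower parameters in \eqref{eq:one}: they come from the most
obvious solution of \eqref{eq:cond}, namely $d-a-b=a$ and $e-a-b=b$.

\def\refname{Bibliography}
\end{document}
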